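\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem*{quoted}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\CL}{\mathrm{C}\ell}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}

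\begin{document}

\title{The Grunwald--Wang Theorem, with conductors of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field and an integer $m$, and let $S$ be a set of $k$ primes whose norms have product $N_S$. A global character of exponent $m$ with prescribed components at $S$ usually has to ramify elsewhere. Let $F(S)$ be the extra conductor needed for the worst solvable prescription. Song Wang proved $\log F(S)\ll k\log N_S$, and $\log F(S)\ll k\log\log N_S$ under GRH.

Using the recent zero-free half-plane for Hecke $L$-functions, and without GRH, we prove $\log F(S)\ll k+\log\log N_S$, together with a version uniform in the field and in $m$. We show that this order of magnitude is best possible. We also find the exact exponent for almost all $S$: one has $F(S)=m^{k+o(k)}$ for all but an exponentially small proportion of the sets of $k\le P^{1/8}$ primes of norm at most $P$. Under GRH this extends to $k=o(P/\log P)$.
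\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

Throughout, $K$ is a number field of degree $n_K$ and absolute discriminant $d_K$, with idele group $\bI_K$ and idele class group $C_K$. Let $m\ge2$ be an integer and $S$ a finite set of places of $K$.

A \emph{datum} on $S$ is a family of characters $\chi^v$ of $K_v^\times$ ($v\in S$) of exponent $m$, that is, of order dividing $m$. A \emph{solution} is a character $\chi$ of $C_K$ of exponent $m$ with $\chi_v=\chi^v$ for all $v\in S$. By the theorem of Grunwald and Sh.~Wang (\cite{AT}, Chapter 10), every datum is solvable outside an explicit special case. In that case it becomes solvable when $m$ is replaced by $2m$.

The effective problem asks for a solution of small conductor. Hoffstein and Ramakrishnan \cite{HR} treated a prime $m$ with $\zeta_m\in K$, and Song Wang \cite{Wang} treated the general case.

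We need some notation. Write $q_v$ for the norm of a finite place $v$, $N_S$ for the product of the $q_v$ over the finite places of $S$, and $N(\chi)$ for the norm of the conductor of a local or global character. Let $S_\infty$ be the set of infinite places. When $m=l^r$ is a prime power, let $D$ be the $l$-rank of the $(S\cup S_\infty)$-class group, and put
\[
e=|S\cup S_\infty|+D,\qquad \cL=\log(d_KN_Sm^{n_K}).
\]

\medskip
\emph{Definition}: For a solvable datum, $\BPI$ is the least value of $N(\chi)$ among its solutions. We denote by $F(S)$ the least number such that
\[
\BPI\le F(S)\prod_{v\in S}N(\chi^v)
\]
for every solvable datum on $S$.
\medskip

For $m=l^r$, the three main theorems of \cite{Wang} give
\[
\log \BPI\ll me\cL,\qquad
F(S)\ll_{K,m,\epsilon}N_S^{E_1(1/2+\epsilon)},\qquad
F(S)\le (C_m\cL)^{2e+O(1)} .
\]
Here $E_1$ grows linearly with $|S|$, and the third bound assumes GRH. For prime $m$, Lebacque (\cite{Leb}, Section 2.3) had studied a weaker problem, in which one only asks that given primes split or have residue degree $m$. Under GRH he used an auxiliary prime $w$ with $\log q_w\ll_{K,m}|S|+\log\log N_S$, and he suggested that a governing field should also handle the general problem.

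Our analytic input is the following recent result, which we quote.

\begin{quoted}[\cite{Liu}, Main theorem]
No Hecke $L$-function of a character of finite order, over any number field, vanishes in $\operatorname{Re}s>0.8749$.
\end{quoted}

The first such half-plane is due to OpenAI \cite{OAI}, over $\bQ$ and $\bQ(\sqrt{-3})$. Cureton and Thorner reached all number fields, with boundary $31/32$ (see the introduction of \cite{Liu}). These works are preprints, so we keep our dependence on them visible. Fix $\theta\in[1/2,1)$ such that all these $L$-functions are zero-free in $\operatorname{Re}s>\theta$, and fix any
\[
A>1/(1-\theta).
\]
Thus \textbf{$A=8$ is admissible unconditionally, and every $A>2$ is admissible under GRH}.

\begin{main}\label{TM:1}
Let $m=l^r$. Then
\[
F(S)\ll_A \Delta\,(m^e\cL)^A,
\]
where $\Delta=m^{3n_K}+(m\cL)^A$ if $4\mid m$ and $\sqrt{-1}\notin K$, and $\Delta=1$ otherwise. The bound is achieved with at most two ramified primes outside $S$ in the first case, and at most one in the second. In particular, with an absolute implied constant,
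\[
\log F(S)\ll (|S\cup S_\infty|+D)\log m+\log\log(3d_KN_S).
\]
\end{main}

For fixed $K$ we have $|S|=o(\log N_S)$ as $N_S\to\infty$. Splitting a datum into parts of prime power exponent, we obtain for every $m$
\[
\BPI\ll_{K,m,\epsilon}N_S^{\epsilon}\prod_{v\in S}N(\chi^v).
\]
The term $D$ cannot be dropped from Theorem \ref{TM:1}; see Proposition \ref{T:401}.

In the remaining theorems $m\ge2$ is arbitrary, and constants may depend on $K$, $m$ and $A$. Let $F(k,N)$ be the maximum of $F(S)$ over the sets $S$ of $k\ge1$ primes with $N_S\le N$, assuming that such a set exists.

\begin{main}\label{TM:2}
Put $Q=m^k\log 3N$. Then
\[
\frac{Q}{(\log Q)^{m+2}}\ll F(k,N)\ll Q^A .
\]
Moreover $F(S)\gg m^kk^{-m}$ for every set $S$ of $k$ primes.
\end{main}

So $\log F(k,N)\asymp k+\log\log 3N$ whenever $Q$ is large. The next question is the exact exponent. For almost all $S$ it is $1$.

\begin{main}\label{TM:3}
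Let $2\le k\le P^{1/A}$. For all but a proportion $O(m^{-k})$ of the sets $S$ of $k$ primes of norm at most $P$,
\[
\log F(S)=k\log m+O\Bigl(\log k+\frac{k}{\log P}\Bigr).
\]
\end{main}

Here all solvable data on $S$, ramified or not, are covered at once. A direct use of the Chebotarev theorem gives only the main term $2k\log m$, even under GRH. This factor $2$ can also be saved inside an arbitrary collection of primes.

\begin{main}\label{TM:4}
There is a constant $C$ with the following property. If $\cP$ is any set of at least $Ck$ primes, each of norm at most $\exp(k^2)$, then $F(S)\le m^{Ak/2}$ for all but a proportion $O(m^{-k})$ of the $k$-element subsets $S$ of $\cP$.

Consequently, under GRH, $F(S)=m^{k+o(k)}$ for almost all sets of $k$ primes of norm at most $P$, whenever $k\to\infty$ and $k=o(P/\log P)$.
\end{main}

\emph{Remark}: Infinite places may be added to $S$ in Theorems \ref{TM:2}--\ref{TM:4}, with the same proofs.

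\medskip
\emph{Remark}: We do not prove $F(k,N)=Q^{1+o(1)}$, which would give the exponent $1$ for every $S$. Already for $K=\bQ$, $m=2$ and $k=1$, it would bound the least nonresidue of a prime $p\equiv1\pmod4$ by $(\log p)^{1+o(1)}$. This is stronger than Ankeny's bound under GRH \cite{Ank}. For the related problem of the least squarefree quadratic residue to a composite modulus, see \cite{SV}.
\medskip

The ideas are as follows. In \cite{Wang}, about $e$ auxiliary primes are used to kill a whole Selmer group. A datum, however, defines just one character of that group, and one prime with the right Frobenius cancels it. This is the governing field method of Gras and Munnier (see \cite{Gras}, Chapter V), also used in \cite{Leb}. The prime is supplied by an effective Chebotarev theorem; for such theorems under a zero-free half-plane, see \cite{FSW}. The lower bound combines a counting argument with Linnik's theorem, used as Sali\'e \cite{Sal} did for nonresidues.

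Theorems \ref{TM:3} and \ref{TM:4} need more. We expand the number of suitable auxiliary primes according to how many places of $S$ each term involves. There are few terms of low degree, and we estimate them one by one. For the part of high degree we take a large moment over $S$. This moment is a sum of coefficients of a product of $k$ polynomials. These hardly depend on most of their variables, so Cauchy's inequality gives an exponential saving in each such variable. The saving pays for a union bound over all data.

Section \ref{S:2} collects the tools. Section \ref{S:3} proves the upper bounds in Theorems \ref{TM:1} and \ref{TM:2}, and Section \ref{S:4} the lower bounds. Section \ref{S:5} proves Theorems \ref{TM:3} and \ref{TM:4}.

\section{Preliminaries}\label{S:2}

The material of this section is standard.

\subsection{Grunwald--Wang}

In this subsection $S\supset S_\infty$. Let $U_w$ be the unit group at a finite place $w$, and put
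\[
V_S=\{x\in K^\times : m\mid w(x)\text{ for all }w\notin S\}/K^{\times m}.
\]
For $w\notin S$ there is a natural map $V_S\to U_w/U_w^m$. Through it we evaluate characters of $U_w$ of exponent $m$ on $V_S$.

\begin{lemma}\label{T:201}
Let $(\chi^v)$ be a datum on $S$ and $T$ a finite set of primes outside $S$. For $w\in T$ let $\psi_w$ be a character of $U_w$ of exponent $m$. Suppose that
\[
\prod_{v\in S}\chi^v(x)\prod_{w\in T}\psi_w(x)=1\qquad(x\in V_S).
\]
Then the datum has a solution which is unramified outside $S\cup T$ and restricts to $\psi_w$ on $U_w$ for $w\in T$.
\end{lemma}

\begin{proof}
Consider the character $\Psi=\prod\chi^v\prod\psi_w$ of the open subgroup $G=\prod_{v\in S}K_v^\times\times\prod_{w\notin S}U_w$ of $\bI_K$. If $xy^m\in G$ with $x\in K^\times$ and $y\in\bI_K$, then $x$ represents an element of $V_S$, and so $\Psi(xy^m)=1$. Hence $\Psi$ descends to the image of $G$ in $C_K/C_K^m$. Any extension to $C_K/C_K^m$ is a solution as required.
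\end{proof}

\begin{lemma}\label{T:202}
Let $m=l^r$ and $K'=K(\zeta_m)$.

\textnormal{(1)} $|V_S|\,[K':K]\le m^e$.

\textnormal{(2)} The kernel of $K^\times/K^{\times m}\to K'^\times/K'^{\times m}$ has order at most $2$. It is trivial unless $4\mid m$ and $\sqrt{-1}\notin K$.
\end{lemma}

\begin{proof}
(1) Let $m_0=|\mu_m(K)|$. The exact sequence
\[
1\to\cO_S^\times/\cO_S^{\times m}\to V_S\to\CL_{K,S}[m]\to1
\]
gives $|V_S|\le m_0m^{|S|-1+D}$. Since $\zeta_m^{m/m_0}\in K$, we have $[K':K]\le m/m_0$.

(2) The kernel is $H^1(\Gamma,\mu_m)$, where $\Gamma=\Gal(K'/K)\subset(\bZ/m)^\times$. Let $\Gamma_0$ consist of the elements congruent to $1$ modulo $l$, or modulo $4$ if $4\mid m$. It is generated by some $g=1+l^j$ and has order $l^{r-j}$. Its norm element $(g^{l^{r-j}}-1)/(g-1)$ has $l$-adic valuation $r-j$, so its kernel on $\bZ/m$ is the image of $g-1$. Thus $H^1(\Gamma_0,\mu_m)=0$, and
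\[
H^1(\Gamma,\mu_m)=H^1(\Gamma/\Gamma_0,\mu_m^{\Gamma_0}).
\]
The order of $\Gamma/\Gamma_0$ is prime to $l$ unless $4\mid m$ and $\sqrt{-1}\notin K$, when it is $2$. In that case the right side is a subquotient of a cyclic group and is killed by $2$.
\end{proof}

Let $E\subset\bC$ be a number field containing $\zeta_m$. For $x\in E^\times$, let $\kappa_x$ be the character of $C_E$ attached to $\sigma\mapsto\sigma(\sqrt[m]x)/\sqrt[m]x$. It is multiplicative in $x$, and trivial exactly when $x\in E^{\times m}$. If $\fq\nmid m$ and $m\mid v_\fq(x)$, then $\kappa_x$ is unramified at $\fq$ and $\kappa_x(\fq)=(x/\fq)$. Here $(\cdot/\fq)$ is the $m$-th power residue character of $U_\fq$, which has order $m$.

\subsection{Estimations}

By Hensel's lemma, a unit congruent to $1$ modulo $\fq^{2v_\fq(m)+1}$ is a local $m$-th power. Hence a character $\chi$ of $C_E$ of exponent $m$, over any number field $E$, satisfies
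\begin{equation}\label{E:cond}
N(\chi)\le m^{3n_E}\prod_{\fq\nmid m,\ \chi\text{ ramified at }\fq}N\fq .
\end{equation}
A prime has \emph{degree one} if its norm is a prime number.

\begin{lemma}\label{T:203}
Let $E$ be a number field, $\chi$ a character of $C_E$ of finite order, and $T$ a finite set of primes containing those where $\chi$ ramifies. For $x\ge2$,
\[
\sum_{N\fq\le x,\ \fq\notin T}\chi(\fq)=1_{\chi=1}\Li(x)+O\bigl(x^\theta\log(d_EN(\chi)x^{n_E})+|T|\bigr),
\]
with an absolute constant. The same holds if $\fq$ is restricted to have degree one.
\end{lemma}

\begin{proof}
Put $B_x=\log(d_EN(\chi)x^{n_E})$. The truncated explicit formula (\cite{LO}; \cite{IK}, Chapter 5) for the von Mangoldt sum of $\chi$ reads
\[
\psi(x,\chi)=1_{\chi=1}\,x-\sum_{|\operatorname{Im}\rho|\le x}\frac{x^\rho-1}{\rho}+O(B_x\log x).
\]
Each unit interval in this range contains the ordinates of $O(B_x)$ nontrivial zeros $\rho$, and each term is $O(x^\theta/(1+|\operatorname{Im}\rho|))$. The sum over zeros is therefore $O(x^\theta B_x\log x)$. Higher prime powers, and primes of degree greater than one, contribute $O(n_E\sqrt x)$. Now sum by parts and remove $T$.
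\end{proof}

\begin{corollary}\label{T:204}
Let $H$ be a finite group of characters of $C_E$, unramified at the primes outside $T$. Suppose $\log(d_EN(\chi))+n_E+|T|\le B$ for all $\chi\in H$. For each homomorphism $f:H\to\bC^\times$ there is a prime $\fq\notin T$ of degree one with
\[
\chi(\fq)=f(\chi)\quad(\chi\in H),\qquad N\fq\ll_A(|H|B)^A .
\]
\end{corollary}

\begin{proof}
By orthogonality, the number of such primes of norm at most $x$ is $\Li(x)/|H|+O(Bx^\theta\log x)$. This is positive when $x$ is a large multiple of $(|H|B)^A$.
\end{proof}

\section{The Upper Bounds and a Variant}\label{S:3}

\subsection{Proof of Theorem \ref{TM:1}}

Let $\chi^*$ be any solution of the given datum. Adding its infinite components to the datum, we may assume $S\supset S_\infty$. Let $K'=K(\zeta_m)$, let $V_0$ be the kernel of $V_S\to K'^\times/K'^{\times m}$, and let $f$ be the character $\prod_{v\in S}\chi^v$ of $V_S$.

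\medskip
(Step 1) We first make $f$ trivial on $V_0$. If it is not, then by Lemma \ref{T:202} we have $4\mid m$, $\sqrt{-1}\notin K$, $V_0=\{1,b\}$ and $f(b)=-1$. Since $\chi^*$ is trivial on $K^\times$, there is a prime $w_0\notin S$ with $b\notin K_{w_0}^{\times m}$.

If $w_0\mid2$, we keep it. A character of exponent $m$ has conductor of norm at most $m^{3n_K}$ there.

Suppose $w_0\nmid2$. All $m$-th roots of $b$ lie in $K'$, so the property $b\notin K_{w_0}^{\times m}$ depends only on the Frobenius of $w_0$ in $K'/K$. The characters of $\Gal(K'/K)$ have exponent $m$ and are unramified at odd primes. By \eqref{E:cond} and Corollary \ref{T:204}, we may replace $w_0$ by an odd prime outside $S$ of norm $O((m\cL)^A)$.

In both cases choose a character $\psi_{w_0}$ of $U_{w_0}/U_{w_0}^m$ with $\psi_{w_0}(b)=-1$, and replace $f$ by $f\psi_{w_0}$.

\medskip
(Step 2) Now $f$ is a character of $V_S/V_0$, which we identify with the group $H=\{\kappa_x:x\in V_S\}$ of characters of $C_{K'}$. Let $T$ consist of the primes of $K'$ above $S$, above $l$, and above $w_0$ if it was needed. The different of $K'/K$ divides $m$, so $d_{K'}\le(d_Km^{n_K})^{[K':K]}$. Together with \eqref{E:cond}, this allows us to take $B\ll[K':K]\cL$ in Corollary \ref{T:204}. By Lemma \ref{T:202}(1), $|H|B\ll m^e\cL$. We obtain a prime $\fq\notin T$ of degree one with
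\[
(x/\fq)=f(x)^{-1}\quad(x\in V_S),\qquad N\fq\ll_A(m^e\cL)^A .
\]
Let $w$ be the prime of $K$ below $\fq$. Then $K_w=K'_\fq$, so $\psi_w=(\cdot/\fq)$ is a tame character of $U_w$. Lemma \ref{T:201} gives a solution which ramifies outside $S$ only at $w$ and possibly $w_0$. These primes contribute $O(\Delta(m^e\cL)^A)$ to its conductor.

The last assertion follows by taking logarithms, since $n_K\le2e$. \qed

\subsection{The Variant}

From now on $K$ and $m\ge2$ are fixed, except in Proposition \ref{T:401}. We reduce the problem to one about power residue symbols.

Fix a finite set $\Sigma$ of places, containing the infinite places and those dividing $m$, such that $\cO_\Sigma$ is principal. For $v\notin\Sigma$ let $\pi_v$ generate the corresponding prime of $\cO_\Sigma$. Put
\[
E=K\Bigl(\zeta_m,\sqrt[m]{\cO_\Sigma^\times}\Bigr),\qquad h=[E:K].
\]
The extension $E/K$ is Galois and unramified outside $\Sigma$. Let $\cQ(X)$ be the set of primes of $E$ of degree one and norm at most $X$ that do not lie above $\Sigma$. Then $|\cQ(X)|\sim X/\log X$.

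Let $\fq\in\cQ(X)$ lie above $w$. The symbol $(\cdot/\fq)$ is trivial on $V_\Sigma=\cO_\Sigma^\times/\cO_\Sigma^{\times m}$. By Lemma \ref{T:201} there is a character $\chi_\fq$ of $C_K$ of exponent $m$ which is trivial at the places of $\Sigma$, equals $(\cdot/\fq)^{-1}$ on $U_w$, and is unramified elsewhere. It has $N(\chi_\fq)=N\fq$. Evaluating it at the principal idele $\pi_v$ gives
\begin{equation}\label{E:rec}
\chi_\fq(v)=(\pi_v/\fq)=\kappa_{\pi_v}(\fq)\qquad(v\notin\Sigma,\ v\ne w).
\end{equation}
Taking valuations in $E$ shows that the characters $\kappa_{\pi_v}$ of $C_E$ are independent over $\bZ/m$.

\medskip
\emph{Definition}: A pattern $(a_v)\in\mu_m^{S\setminus\Sigma}$ is \emph{attained} by $\fq$ if $\fq$ does not lie above $S$ and $\chi_\fq(v)=a_v$ for all $v\in S\setminus\Sigma$. Let $X(S)$ be the least $X$ such that every pattern is attained by a prime of $\cQ(X)$.
\medskip

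The Chebotarev density theorem shows that $X(S)$ is finite.

\begin{proposition}\label{T:301}
If $S$ contains exactly $k\ge1$ finite places, then $F(S)\ll k^{2h}X(S)$.
\end{proposition}

\begin{proof}
For $w\notin\Sigma$ let $W_w$ be the group of characters of $V_\Sigma$ that come from $U_w/U_w^m$. It is the annihilator of $\{x\in V_\Sigma:x\in K_w^{\times m}\}$, so it depends only on the Frobenius class of $w$ in $E/K$. Choose a set $T$ containing one prime outside $S\cup\Sigma$ from each class. As $E/K$ is fixed, these primes can be taken of norm $O(k^2)$.

Let $\chi^*$ solve a given datum. The character $\prod_{w\notin S\cup\Sigma}\chi_w^*$ of $V_\Sigma$ can be written as $\prod_{w\in T}\psi_w$, where $\psi_w$ is a character of $U_w/U_w^m$. Apply Lemma \ref{T:201} to the datum $(\chi_v^*)_{v\in\Sigma}$ on $\Sigma$, using the auxiliary characters $\chi^v|_{U_v}$ ($v\in S\setminus\Sigma$) and $\psi_w$ ($w\in T$). Its hypothesis holds because $\chi^*$ is trivial on $K^\times$.

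We get a character $\chi_0$ such that $\chi^v\chi_{0,v}^{-1}$ is trivial for $v\in S\cap\Sigma$ and unramified for $v\in S\setminus\Sigma$. Its conductor outside $S$ has norm $O(k^{2h})$. Take $\fq\in\cQ(X(S))$ attaining the pattern $a_v=(\chi^v\chi_{0,v}^{-1})(\pi_v)$. Then $\chi_0\chi_\fq$ is a solution of the required size.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{TM:2}]
Apply Corollary \ref{T:204} over $E$ to the group generated by the $\kappa_{\pi_v}$, $v\in S\setminus\Sigma$. By \eqref{E:cond} we may take $B\ll\log3N$. This gives $X(S)\ll Q^{A'}$ for any fixed $A'$ with $1/(1-\theta)<A'<A$. Finally $k^{2h}\ll Q^{A-A'}$.
\end{proof}

\section{The Lower Bounds}\label{S:4}

\subsection{End of the proof of Theorem \ref{TM:2}}

This subsection does not use the zero-free half-plane.

A character of $C_K$ of exponent $m$ is determined, up to $O(1)$ choices, by its restrictions to the groups $U_v$ with $v\nmid m$. Each restriction is tame and has at most $m$ possibilities. Hence the number of these characters with $N(\chi)\le X$ is
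\begin{equation}\label{E:count}
\ll X\prod_{q_v\le X}(1+m/q_v)\ll X(\log2X)^m .
\end{equation}
There are $\gg m^k$ data that are trivial on $S\cap\Sigma$ and unramified on $S\setminus\Sigma$. Each is solved by some $\chi_\fq$, so each has a solution with $N(\chi)\le F(S)$. Thus \eqref{E:count} gives $F(S)\gg m^kk^{-m}$.

Let $C_1$ be a large constant and $c_1>0$ a small one. If $\log N\le C_1k^2$, then $Q\ll k^2m^k$ and $\log Q\asymp k$, and the bound for $F(k,N)$ follows.

Otherwise put $X=c_1Q/(\log Q)^{m+1}$. We may assume $X\ge2$, since $F(k,N)\ge1$. Let $S_1$ consist of $k-1$ primes outside $\Sigma$ of least norms, so that $\log N_{S_1}\ll k^2$. By \eqref{E:count}, one of the $m^{k-1}$ unramified data on $S_1$ has only $O(c_1\log N/\log Q)$ solutions with $N(\chi)\le X$. Let $\ff$ be the product of their finite conductors and of the primes in $S_1\cup\Sigma$. Then
\[
\log 2N\ff\ll(c_1+C_1^{-1})\log N .
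\]
By Fogels' form of Linnik's theorem \cite{Fog}, every narrow ray class modulo $\ff$ contains a prime of norm at most $(2N\ff)^{O(1)}$. Take such a prime $v$ in the trivial class, and put $S=S_1\cup\{v\}$. For suitable $c_1$ and $C_1$ we have $N_S\le N$.

Extend the chosen datum by a nontrivial unramified character at $v$. The new datum is solvable. It has no solution with $N(\chi)\le X$, because all the candidates are trivial at $v$. Hence $F(k,N)>X$. \qed

\subsection{The Class Group}

\begin{proposition}\label{T:401}
Let $m=2$. There are infinitely many imaginary quadratic fields $K$ in which $3$ is inert and for which $S=\{(3)\}$ satisfies
\[
F(S)\gg2^D,\qquad \log F(S)\gg\sqrt{\log d_K},
\]
with absolute constants.
\end{proposition}

\begin{proof}
Let $X$ be large, and consider the squarefree integers $1<n\le X$ with $n\equiv2\pmod3$. By Lemma \ref{T:203}, each is a nonresidue for a proportion $1/2+O(X^{\theta-1})$ of the primes $p\equiv1\pmod{12}$ in $(X,X^2]$. A greedy choice gives distinct such primes $p_1,\dots,p_s$, with $s\le\log_2X+O(1)$, such that each $n$ is a nonresidue of some $p_i$. In $K=\bQ(\sqrt{-p_1\cdots p_s})$ the prime $3$ is inert and $\log d_K\ll(\log X)^2$. Genus theory gives $D=s$. So it suffices to show $F(S)>X$.

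Suppose that the character $\chi$ of $K(\sqrt\alpha)/K$ is unramified and nontrivial at $(3)$, with $N(\chi)\le X$. Let $n>0$ be the squarefree part of $N_{K/\bQ}\alpha$. The condition at $(3)$ gives $n\equiv2\pmod3$. Each prime factor of $n$ lies below a prime where $\alpha$ has odd valuation, and $\chi$ ramifies there. Hence $n\le X$. But $n$ is a norm from $K$ and is prime to each $p_i$, so it is a square modulo each $p_i$. This is a contradiction.
\end{proof}

\section{The Exact Exponent for Almost All $S$}\label{S:5}

\subsection{The Moments}

Let $\cP$ be the set of primes from which $S$ is drawn, and $P$ the bound for their norms. In both theorems we may assume $k$ large. We condition on $S\cap\Sigma$, which changes $k$ by $O(1)$. By Proposition \ref{T:301} and the lower bound of Theorem \ref{TM:2}, it then suffices to bound $X(S)$ from above when $\cP\cap\Sigma=\emptyset$.

Draw $v_1,\dots,v_k$ independently and uniformly from $\cP$. Since $|\cP|\ge2k$, they are distinct with probability at least $2^{-k}$. Given this, they form a uniformly distributed set $S$.

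We shall choose $X$ with $\log X\asymp k$, and a subset $\cQ'$ of $\cQ=\cQ(X)$. Put $M=|\cQ|$. The symbol $\bE$ denotes an average. Set $\chi_\fq(v)=0$ when $\fq$ lies above $v$, and for $a\in\mu_m$ put
\[
Y_\fq(v,a)=\sum_{c=1}^{m-1}\bigl(\chi_\fq(v)/a\bigr)^c .
\]
Then $1+Y_\fq(v,a)$ is $m$ if $\chi_\fq(v)=a$, is $1$ if $\fq$ lies above $v$, and is $0$ otherwise. For $\va\in\mu_m^k$ define the real polynomial
\[
R(z)=\bE_{\fq\in\cQ'}\prod_{i=1}^k\bigl(1+zY_\fq(v_i,a_i)\bigr)=1+\sum_{j=1}^kR_jz^j .
\]
The primes above $S$ contribute at most $hkm^k/|\cQ'|$ to $R(1)$. With our choices this will tend to $0$. Thus \emph{if $R(1)\ge1/2$, the pattern $\va$ is attained in $\cQ(X)$.}

\medskip
\emph{Low degrees.} Suppose $\log P\le2k^2$. Take a list $w_1,\dots,w_n$ of at most $k$ primes of $\cP$ in which some prime occurs exactly once, and let $1\le c_i<m$. By \eqref{E:rec}, \eqref{E:cond} and Lemma \ref{T:203} over $E$,
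\begin{equation}\label{E:sum}
\bE_{\fq\in\cQ}\prod_i\chi_\fq(w_i)^{c_i}\ll k^4X^{\theta-1}.
\end{equation}
For $0<\gamma\le1/2$ we have $\sum_{j\le\gamma k}\binom kjm^j\le(3m/\gamma)^{\gamma k}$. Hence, whenever the $v_i$ are distinct,
\begin{equation}\label{E:low}
\sum_{1\le j<\gamma k}|R_j|\ll(3m/\gamma)^{\gamma k}\Bigl(k^4X^{\theta-1}+\frac{|\cQ\setminus\cQ'|}{M}\Bigr).
\end{equation}

\emph{High degrees.} Given $j_0>0$, let $\Lambda g$ be the sum of the coefficients of degree at least $j_0$ of a polynomial $g$ of degree at most $k$. Cauchy's inequality gives
\begin{align}
|\Lambda g|&\le2\rho^{-j_0}\max_{|z|=\rho}|g(z)|&&(\rho\ge2),\label{E:L1}\\
|\Lambda g|&\le k\max_{|z|=1}|g(z)|,\label{E:L2}\\
|\Lambda g|&\le3\gamma^{-j_0}\max_{z=1\text{ or }|z|=\gamma}|g(z)|&&(0<\gamma\le1/2).\label{E:L3}
\end{align}
For the last one, subtract the coefficients of degree below $j_0$ from $g(1)$.

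Let $t$ be even. For $\vq=(\fq_1,\dots,\fq_t)\in\cQ^t$ and $\vc\in\{0,\dots,m-1\}^t$ put
\[
b(\vq,\vc)=\bE_{v\in\cP}\prod_{s\in\supp\vc}\chi_{\fq_s}(v)^{c_s},
\]
and define
\begin{equation}\label{E:Phi}
\begin{split}
\Phi_{\vq,a}(z_1,\dots,z_t)&=\bE_{v\in\cP}\prod_{s=1}^t\bigl(1+z_sY_{\fq_s}(v,a)\bigr)\\
&=\sum_{\vc}a^{-c_1-\dots-c_t}\,b(\vq,\vc)\prod_{s\in\supp\vc}z_s .
\end{split}
\end{equation}
Write $\Lambda_s$ for $\Lambda$ acting on the variable $z_s$. Since the $v_i$ are independent,
\begin{equation}\label{E:mom}
\bE_{v_1,\dots,v_k}(\Lambda R)^t=\bE_{\vq\in(\cQ')^t}\ \Lambda_1\cdots\Lambda_t\prod_{i=1}^k\Phi_{\vq,a_i}.
\end{equation}
For each $\vq$ we may apply any one of \eqref{E:L1}--\eqref{E:L3} in each variable.

\subsection{Proof of Theorem \ref{TM:3}}

Here $\cP$ consists of all primes outside $\Sigma$ of norm at most $P$, and we take $\cQ'=\cQ$.

\medskip
(Step 1) \emph{Parameters.} Put $\tau=(1-\theta-1/A)/2>0$. Let $t$ be the largest even integer not exceeding $\min(k,\tau\log P/\log2m)$. It tends to infinity with $k$. Put
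\[
X=k^6m^{k+8k/t},\qquad \lambda=\tfrac18m^{-4k/t},\qquad \nu=hm^k/M .
\]
Since $M\gg X/k$, we have $kt\sqrt\nu\le\lambda$ for large $k$.

If $\log P\le k^2$, take $j_0=\gamma k$ and $\rho=2$, where the constant $\gamma>0$ is so small that \eqref{E:low} tends to $0$. If $\log P>k^2$, then $t\ge k-1$, and we take $j_0=1$ and $\rho=16m^8$. In both cases, for large $k$,
\begin{equation}\label{E:par}
2\rho^{-j_0}\le\lambda,\qquad (m\rho)^t\le P^\tau,
\end{equation}
and $|R(1)-1-\Lambda R|\le1/4$ whenever the $v_i$ are distinct.

\medskip
(Step 2) \emph{One tuple $\vq$.} Call $\vc$ a \emph{relation} if $\prod_s\chi_{\fq_s}^{c_s}$ is the trivial character. This character has conductor of norm at most $X^t$, and $t\le\log P$. So if $\vc$ is not a relation, Lemma \ref{T:203} over $K$ gives
\[
b(\vq,\vc)\ll P^{\theta-1}(\log P)(t\log X+\log P)\ll kP^{\theta-1}(\log P)^2 .
\]
As $k\le P^{1/A}$, it follows that $|b(\vq,\vc)|\le P^{-\tau}$ for large $k$.

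Partition $\{1,\dots,t\}$ according to the prime of $K$ below $\fq_s$. Suppose there are $u$ blocks, of which $n$ are singletons. Restricting to the unit groups at these $u$ primes, we see that there are at most $m^{t-u}$ relations, and that each vanishes at every singleton. Let $|z_s|=\rho$ at the singletons and $|z_s|=1$ elsewhere. By \eqref{E:Phi} and \eqref{E:par},
\[
|\Phi_{\vq,a}|\le m^{t-u}+P^{-\tau}(m\rho)^t\le2m^{t-u}.
\]
Using \eqref{E:L1} at the singletons and \eqref{E:L2} elsewhere, we find
\[
\Bigl|\Lambda_1\cdots\Lambda_t\prod_i\Phi_{\vq,a_i}\Bigr|\le\lambda^nk^{t-n}\,2^km^{k(t-u)} .
\]

(Step 3) \emph{Averaging.} At most $h$ primes of $E$ lie above a prime of $K$. So a given partition arises from a proportion at most $(h/M)^{t-u}$ of the tuples. Also $t-u\ge(t-n)/2$ and $\nu\le1$, and at most $\binom tnt^{t-n}$ partitions have $n$ singletons. Therefore \eqref{E:mom} gives
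\[
\bE(\Lambda R)^t\le2^k\sum_{n=0}^t\binom tn\lambda^n(kt\sqrt\nu)^{t-n}\le2^k(2\lambda)^t .
\]
By Markov's inequality, $|\Lambda R|\ge1/4$ has probability at most $2^k(8\lambda)^t=2^km^{-4k}$. Sum over the $m^k$ patterns and condition on the $v_i$ being distinct. Outside a proportion $4^km^{-3k}\le m^{-k}$ of the sets $S$, we get $R(1)\ge1/2$ for every $\va$, and hence $X(S)\le X$. Since $k/t\ll1+k/\log P$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{TM:4}}

Now $\cP$ is arbitrary, with $\log P\le2k^2$, and $b(\vq,\vc)$ may be large even when $\vc$ is not a relation. Put $X=m^{Ak/2}$. It suffices to prove $X(S)\le X$ for the stated proportion of sets, since a slight decrease of $A$ absorbs the factor in Proposition \ref{T:301}. Fix
\[
1/A<\delta<\delta_1<\delta_2<1-\theta,\qquad \epsilon=A\delta-1>0 .
\]
Then $X^{2\delta}=m^{(1+\epsilon)k}$, and the average in \eqref{E:sum} has modulus at most $X^{-\delta_2}$ for large $k$.

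\begin{lemma}\label{T:501}
Fix $t$ and $0<\beta<1$. There is $C$ such that the following holds when $|\cP|\ge Ck$ and $k$ is large. Let $\cB$ be a set of nonzero vectors in $\{0,\dots,m-1\}^t$, and $J$ the union of their supports. The proportion of $\vq\in\cQ^t$ with $|b(\vq,\vc)|\ge\beta$ for all $\vc\in\cB$ is at most $X^{-\delta_1|J|}$.
\end{lemma}

\begin{proof}
Assume $\cB\ne\emptyset$. Put $n=\lceil\eta k\rceil$ and $L=2nm^t$. Take the constant $\eta>0$ so small that $L\le k$ and $2\beta^{-L}\le X^{\delta_2-\delta_1}$ for large $k$. The proportion in question is at most
\[
\beta^{-L}\,\bE_{\vq\in\cQ^t}\prod_{\vc\in\cB}|b(\vq,\vc)|^{2n}.
\]
Expand the product as an average over independent primes of $\cP$, with $2n$ of them for each $\vc$. There are at most $L$ primes in all.

Suppose that each $\vc$ has a prime which occurs only once in the whole list. The average over $\vq$ factors, and by \eqref{E:sum} each $s\in J$ contributes at most $X^{-\delta_2}$.

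Otherwise all $2n$ primes of some $\vc$ are repeated. If we draw these last, at least $n$ of them coincide with an earlier draw. So this case has probability at most $m^t(4L/|\cP|)^n$, which is at most $X^{-t}$ if $C$ is large.

The proportion is thus at most $2\beta^{-L}X^{-\delta_2|J|}\le X^{-\delta_1|J|}$.
\end{proof}

We shall fix a small $\gamma>0$, then an even $t$ with $2^{\gamma t}\ge7m^2$, then $\beta=(2m)^{-t}$, and finally $C$. Take $j_0=\gamma k$.

\medskip
(Step 1) \emph{The set $\cQ'$.} Call $\fq,\fq'\in\cQ$ \emph{close} if
\[
\bigl|\bE_{v\in\cP}\,\chi_\fq(v)^c\,\overline{\chi_{\fq'}(v)}^{\,c}\bigr|\ge\beta^2/2\quad\text{for some }1\le c<m .
\]
By Lemma \ref{T:501} with parameters $2$ and $\beta^2/2$, a proportion at most $mX^{-2\delta_1}$ of the pairs are close. Let $\cQ'$ consist of the primes close to at most $X^{-2\delta}M$ elements of $\cQ$. Then $|\cQ\setminus\cQ'|\le mX^{-2(\delta_1-\delta)}M$. This bound does not involve $t$ or $\beta$. We may therefore fix $\gamma\le1/2$ so small that \eqref{E:low} tends to $0$ and
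\begin{equation}\label{E:gam}
\gamma^{-\gamma}(1+m\gamma)\,m^{-\epsilon/2}\le2^{-\gamma}.
\end{equation}

Let $g$ be a function on $\cP$ with $|g|\le1$, and let $1\le c<m$. Let $Z$ be the set of $\fq\in\cQ'$ with $|\bE_v\,g(v)\chi_\fq(v)^c|\ge\beta$. As in the Hal\'asz--Montgomery method, Cauchy--Schwarz gives
\[
\beta^2|Z|^2\le\sum_{\fq,\fq'\in Z}\bigl|\bE_v\,\chi_\fq(v)^c\,\overline{\chi_{\fq'}(v)}^{\,c}\bigr|\le\tfrac12\beta^2|Z|^2+|Z|X^{-2\delta}M .
\]
Hence
\begin{equation}\label{E:cap}
|Z|\le2\beta^{-2}X^{-2\delta}M .
\end{equation}

(Step 2) \emph{Counting tuples.} For $\vq\in(\cQ')^t$ let $\cB$ be the set of $\vc\ne0$ with $|b(\vq,\vc)|\ge\beta$, and $J$ the union of their supports. Call $s$ a \emph{pivot} if $s=\max\supp\vc$ for some $\vc\in\cB$. Let $u$ be the number of pivots.

By Lemma \ref{T:501}, a given $\cB$ arises from a proportion $O(X^{-\delta|J|})$ of the tuples. If we choose $\fq_1,\dots,\fq_t$ in order and apply \eqref{E:cap} at each pivot, we see that this proportion is also $O(X^{-2\delta u})$. Take the geometric mean of the two bounds, with weights $\epsilon/(1+\epsilon)$ and $1/(1+\epsilon)$. The proportion is then
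\begin{equation}\label{E:prop}
\ll m^{-\epsilon k|J|/2}\,m^{-ku}.
\end{equation}

(Step 3) \emph{One tuple.} Fix $\vq$ and $a$. For $I\subset\{1,\dots,t\}$ put
\[
p(I)=\bE_{v\in\cP}\prod_{s\in I}\bigl(1+Y_{\fq_s}(v,a)\bigr).
\]
Each factor lies in $[0,m]$. So for $s=\max I$ we have $p(I)\le m\,p(I\setminus\{s\})$. If $s$ is not a pivot, \eqref{E:Phi} also gives $p(I)\le p(I\setminus\{s\})+m^t\beta$. By induction,
\[
p(I)\le m^u(1+t2^{-t})\le2m^u .
\]

Now let $|z_s|=2$ for $s\notin J$, and let $z_s=1$ or $|z_s|=\gamma$ for each $s\in J$. By \eqref{E:Phi}, setting the variables outside $J$ to zero changes $\Phi_{\vq,a}$ by at most $\beta(2m)^t=1$. Each factor with $|z_s|=\gamma$ has modulus at most $1+m\gamma$. Hence
\[
|\Phi_{\vq,a}|\le3m^u(1+m\gamma)^{|J|}.
\]
Using \eqref{E:L1} outside $J$ and \eqref{E:L3} on $J$, we obtain
\[
\Bigl|\Lambda_1\cdots\Lambda_t\prod_i\Phi_{\vq,a_i}\Bigr|\ll3^km^{ku}\,2^{-\gamma k(t-|J|)}\bigl(\gamma^{-\gamma}(1+m\gamma)\bigr)^{k|J|}.
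\]

(Step 4) \emph{Averaging.} There are $O(1)$ possible sets $\cB$. By \eqref{E:mom}, \eqref{E:prop} and \eqref{E:gam},
\[
\bE(\Lambda R)^t\ll3^k2^{-\gamma kt}\le\bigl(3/(7m^2)\bigr)^k .
\]
Apply Markov's inequality, sum over the $m^k$ patterns, and condition on the $v_i$ being distinct. Outside a proportion $O((6/7)^km^{-k})$ of the sets $S$, we have $|\Lambda R|<1/4$ for every $\va$. By \eqref{E:low}, $R(1)\ge1/2$ for every $\va$, and so $X(S)\le X$. This proves the first assertion.

Under GRH we may take $A$ arbitrarily close to $2$. The second assertion then follows from the first and Theorem \ref{TM:2} when $\log P\le k^2$, and from Theorem \ref{TM:3} when $\log P>k^2$. \qed

\end{document}
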